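# A short proof of the variance bound for nodal volumes of random spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci, Rossi and Todino proved that the nodal volume of a Gaussian spherical harmonic of degree $\ell$ on $\mathbb S^d$, $d\ge3$, has variance $O(\ell^{-(d-2)})$. We give a short proof that uses no Kac–Rice two-point function, no chaos coefficients, no diagram formula and no separate analysis near the diagonal. In a complementary section we rederive their Laguerre expansion and prove their conjecture that the bound is sharp.

## 1. Introduction

Fix $d\ge2$ and let $\ell\ge2$. Let $\mathcal E$ be the space of real spherical harmonics of degree $\ell$ on $\mathbb S^d$. Its elements satisfy $\Delta u=-\lambda u$, and we write

$$\lambda=\ell(\ell+d-1),\qquad \omega=\sqrt{\lambda/d}\asymp\ell,\qquad N=\dim\mathcal E\asymp\ell^{d-1}.$$

All integrals over $\mathbb S^d$ are taken against the uniform **probability** measure, and $|\mathbb S^d|$ denotes the usual volume. The constants $c,C>0$ depend only on $d$.

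Let $Y_1,\dots,Y_N$ be an orthonormal basis of $\mathcal E$, and let $a$ be a standard Gaussian vector in $\mathbb R^N$. The random spherical harmonic and its covariance are

$$f=N^{-1/2}\sum_k a_kY_k,\qquad K(x,y)=\mathbb E[f(x)f(y)]=G_{\ell,d}(x\cdot y),$$

where $G_{\ell,d}$ is the Gegenbauer polynomial normalized by $G_{\ell,d}(1)=1$. Put $\mathcal L_t=\mathcal H^{d-1}\{f=t\}$, and let $\mathcal L=\mathcal L_0$ be the nodal volume.

**Theorem 1.** *For all $d\ge2$ and $\ell\ge2$,*

$$\operatorname{Var}\mathcal L\ \le\ C\lambda\iint K(x,y)^4\,dx\,dy. \tag{1}$$

*Consequently $\operatorname{Var}\mathcal L\le C\ell^{-(d-2)}$ for $d\ge3$, and $\operatorname{Var}\mathcal L\le C\log\ell$ for $d=2$.*

### Previous work

Wigman proved $\operatorname{Var}\mathcal L=O(\ell^{-(d-5)/2})$ in every dimension [14], and $\operatorname{Var}\mathcal L\sim\frac1{32}\log\ell$ for $d=2$ [15].

The bound $O(\ell^{-(d-2)})$ for $d\ge3$ is the main theorem of Marinucci, Rossi and Todino [9, Theorem 3.8]. Their proof computes every Wiener chaos component of $\mathcal L$, applies the diagram formula, and sums the resulting series away from the diagonal. It also needs a Kac–Rice estimate near the diagonal, and asymptotic expansions of $G_{\ell,d}$ and its first two derivatives.

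Stecconi and Todino [11] simplified the chaos expansion and bounded the variance of each component. In [12] they combined this with the Kac–Rice formula to obtain variance bounds on general manifolds. That paper lists the sharpness of the spherical bound as a conjecture. Gass [6] obtained the exact order and a central limit theorem for the Euclidean analogue.

### What is new

These works start from the singular integrand $\delta_0(f)|\nabla f|$. It is not square integrable, which is why the diagonal and the sum over chaoses need special care.

We start instead from the divergence-theorem identity of Angst and Poly [1], extended to manifolds by Jubin [8], which was introduced to study the regularity of the law of nodal volumes. Written at the wavelength scale, it expresses $\mathcal L/\omega$ as the integral of a function of a standard Gaussian vector, with $L^2$ norm bounded uniformly in $\ell$. A single covariance inequality then applies to **all** pairs of points. Symmetry removes the terms of degree at most three, and the mean value estimate for harmonic functions removes the derivatives of $K$.

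The ingredients are known. The covariance inequality is a form of Arcones' inequality [2], and the link between scale invariance and cancellation of the second chaos is studied in [7]. The contribution is their combination into a short proof of (1).

Besides basic Gaussian calculus and the Green and Bochner formulas, the proof uses three textbook facts.

* **(F1)** The action of $O(d+1)$ on $\mathcal E$ is irreducible.
* **(F2)** If $U$ is harmonic on $\mathbb R^{d+1}$ and $k\le2$, then $\rho^k|D^kU(x)|$ is at most $C$ times the mean of $|U|$ over the ball $B(x,\rho)$ [4, §2.2, Theorem 7].
* **(F3)** For $\ell\ge1$ and $0\le\theta\le\pi$, we have $|G_{\ell,d}(\cos\theta)|\le C(1+\ell\sin\theta)^{-(d-1)/2}$. This is [13, Theorem 7.32.2] with $\alpha=\beta=d/2-1$, together with parity.

Section 2 is the whole proof of Theorem 1. Section 3 is not needed for it. There we recover the Laguerre expansion and Berry's cancellation from [9], and prove the matching lower bound for $d\ge3$, which to our knowledge is new.

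## 2. Proof of Theorem 1

### Step 1. The normalized 2-jet is a standard Gaussian vector

Identify each tangent space with $\mathbb R^d$ by a Borel choice of orthonormal frames. Let $\mathrm{Sym}_0$ be the space of traceless symmetric $d\times d$ matrices. All matrices carry the Frobenius norm $|\cdot|$. For $u\in\mathcal E$ define

$$J_xu=\Big(u,\ \frac{\nabla u}{\omega},\ \frac{\operatorname{Hess}u+\omega^2uI}{\kappa\,\omega^2}\Big)(x)\ \in\ W:=\mathbb R\oplus\mathbb R^d\oplus\mathrm{Sym}_0,$$

where $\kappa>0$ is given by $\kappa^2=\frac{2d(\lambda-d)}{(d+2)\lambda}$. Since $\lambda>2d$, we have $\frac12\le\kappa^2\le2$.

We claim that $J_xf$ is standard Gaussian in $W$. Its law is invariant under the stabilizer $O(d)$ of $x$, and the three summands of $W$ are inequivalent irreducible representations of $O(d)$. By Schur's lemma, the three components are uncorrelated and each has scalar covariance. Rotation invariance and the Green and Bochner formulas give

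$$\mathbb Ef^2=1,\qquad \mathbb E|\nabla f|^2=\lambda=d\omega^2,\qquad \mathbb E|\operatorname{Hess}f|^2=\lambda^2-(d-1)\lambda .$$

The traceless part of the Hessian therefore has mean square

$$\lambda^2-(d-1)\lambda-\frac{\lambda^2}d=\kappa^2\omega^4\,\frac{(d-1)(d+2)}2=\kappa^2\omega^4\dim\mathrm{Sym}_0 .$$

So all three scalars equal $1$.

### Step 2. The nodal volume has a square-integrable integrand

By Step 1, the conditions $f(x)=0$ and $\nabla f(x)=0$ are $d+1$ independent linear conditions on $a$. The pairs $(x,a)$ satisfying them form a manifold of dimension $N-1$, whose projection to $\mathbb R^N$ is a null set. Hence, almost surely,

$$r=(\omega^2f^2+|\nabla f|^2)^{1/2}$$

vanishes nowhere.

The vector field $V=\nabla f/r$ is then smooth. On the smooth hypersurface $\{f=0\}$ it is the unit normal pointing into $\{f>0\}$. The divergence theorem on $\{f>0\}$ and on $\{f<0\}$ gives

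$$2\mathcal L=-|\mathbb S^d|\int\operatorname{sgn}(f)\operatorname{div}V\,dx .$$

Since $r\nabla r=(\operatorname{Hess}f+\omega^2fI)\nabla f$, we have

$$-\operatorname{div}V=\frac{\lambda f}r+\frac{\langle(\operatorname{Hess}f+\omega^2fI)\nabla f,\nabla f\rangle}{r^3}.$$

Therefore

$$\mathcal L=\omega\int\Phi(J_xf)\,dx,\qquad \Phi(t,v,Z)=\frac{|\mathbb S^d|}2\left(\frac{d\,|t|}{(t^2+|v|^2)^{1/2}}+\frac{\kappa\operatorname{sgn}(t)\langle Zv,v\rangle}{(t^2+|v|^2)^{3/2}}\right). \tag{2}$$

Clearly $\Phi^2\le C+C|Z|^2/(t^2+|v|^2)$. Under the standard Gaussian measure $\gamma$ on $W$, the matrix $Z$ is independent of $(t,v)$. The function $(t^2+|v|^2)^{-1}$ is integrable because $(t,v)$ has $d+1\ge3$ coordinates. Thus

$$\|\Phi\|_{L^2(\gamma)}\le C, \tag{3}$$

and in particular $\mathbb E\mathcal L^2<\infty$.

### Step 3. $\mathcal L$ is uncorrelated with every polynomial in $a$ of degree at most 3

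Since $\mathcal L(-a)=\mathcal L(a)$, monomials of odd degree are uncorrelated with $\mathcal L$.

For degree two, consider the symmetric matrix $\mathbb E[\mathcal L\,aa^{\mathsf T}]$. Rotating $f$ does not change $\mathcal L$, so this matrix commutes with the orthogonal action of $O(d+1)$ on $\mathbb R^N\cong\mathcal E$. Its eigenspaces are invariant, so by (F1) it is scalar. Moreover $\mathcal L$ depends only on $a/|a|$, which is independent of $|a|$. The trace is therefore $\mathbb E[\mathcal L|a|^2]=N\,\mathbb E\mathcal L$. Hence $\mathbb E[\mathcal L\,a_ja_k]=\delta_{jk}\,\mathbb E\mathcal L$, that is, $\operatorname{Cov}(\mathcal L,a_ja_k)=0$.

### Step 4. A covariance inequality

Write $\Phi=P+\Psi$, where $P$ is the orthogonal projection of $\Phi$ in $L^2(\gamma)$ onto the polynomials of degree at most $3$. Let $\xi,\eta$ be jointly Gaussian, each standard in $W$, and put $R=\mathbb E[\xi\eta^{\mathsf T}]$. Then

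$$|\mathbb E[\Psi(\xi)\Psi(\eta)]|\le|R|^4\,\|\Psi\|^2_{L^2(\gamma)} . \tag{4}$$

To see this, use the singular value decomposition to rotate $\xi$ and $\eta$ separately, so that $R=\operatorname{diag}(\rho_i)$ with $0\le\rho_i\le\min(1,|R|)$. This replaces $\Psi$ by two functions with the same norm as $\Psi$, both still orthogonal to the polynomials of degree at most $3$. The pairs $(\xi_i,\eta_i)$ are now independent, so the orthonormal multivariate Hermite polynomials satisfy

$$\mathbb E[h_\alpha(\xi)h_\beta(\eta)]=\delta_{\alpha\beta}\prod_i\rho_i^{\alpha_i}.$$

Only indices with $|\alpha|\ge4$ occur in the two functions, and for these the product is at most $|R|^4$. The Cauchy–Schwarz inequality gives (4).

Now $Q=\omega\int P(J_xf)\,dx$ is a polynomial in $a$ of degree at most $3$, so it is uncorrelated with $\mathcal L$ by Step 3. By (2), (3) and (4),

$$\operatorname{Var}\mathcal L\le\operatorname{Var}(\mathcal L-Q)=\omega^2\iint\mathbb E[\Psi(J_xf)\Psi(J_yf)]\,dx\,dy\le C\lambda\iint|J_xJ_yK|^4\,dx\,dy. \tag{5}$$

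Here $J_xJ_yK=\mathbb E[J_xf\,(J_yf)^{\mathsf T}]$ is the matrix obtained by applying $J$ to $K$ in each variable.

### Step 5. Removing the derivatives

Every $u\in\mathcal E$ satisfies the Bernstein-type inequality

$$\int|J_xu|^4\,dx\le C\int u^4\,dx. \tag{6}$$

Indeed, let $U(z)=|z|^\ell u(z/|z|)$ be the harmonic polynomial extending $u$. On the sphere, $\nabla u$ is the tangential part of $DU$, and $\operatorname{Hess}u$ is the tangential part of $D^2U-\ell uI$. On the ball $B(x,1/\ell)\subset\mathbb R^{d+1}$ we have $|z|^\ell\le e$. So (F2) gives

$$|J_xu|\le C\sum_{k=0}^2\ell^{-k}|D^kU(x)|\le\frac{C}{|B(x,1/\ell)|}\int_{B(x,1/\ell)}|u(z/|z|)|\,dz .$$

If $x$ is uniform on the sphere and $z$ is uniform in $B(x,1/\ell)$, then $z/|z|$ is uniform on the sphere. Jensen's inequality now yields (6).

Apply (6) first in $y$, to each coordinate of $J_xK(x,\cdot)$, and then in $x$, to $K(\cdot,y)$. All these functions lie in $\mathcal E$, so

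$$\iint|J_xJ_yK|^4\le C\iint|J_xK|^4\le C\iint K^4 .$$

Together with (5), this proves (1). Finally, (F3) gives

$$\iint K^4\le C\int_0^{\pi/2}\frac{\theta^{d-1}\,d\theta}{(1+\ell\theta)^{2(d-1)}}\le C\ell^{-d}\int_0^{\pi\ell/2}\frac{ds}{(1+s)^{d-1}} .$$

The last integral is bounded for $d\ge3$ and is $O(\log\ell)$ for $d=2$. Since $\lambda\asymp\ell^2$, Theorem 1 follows. $\qquad\blacksquare$

## 3. Complements: Laguerre expansion, Berry's cancellation and sharpness

Write $F[q]$ for the projection of $F$ onto the $q$-th Wiener chaos. Let $H_q$ be the monic Hermite polynomials, $L_p^{(\alpha)}$ the Laguerre polynomials, and

$$C(d,p)=-\frac{\Gamma(\frac{d+1}2)\,\Gamma(p-\frac12)}{2\sqrt\pi\,\Gamma(p+\frac d2)} .$$

**Theorem 2.**

**(a)** *For $d\ge2$ and $q\ge0$,*

$$\mathcal L[2q]=\frac{|\mathbb S^d|\,\omega}{\sqrt\pi}\sum_{p=0}^qC(d,p)\int L^{(-1/2)}_{q-p}\Big(\frac{f^2}2\Big)\,L^{(d/2-1)}_p\Big(\frac{|\nabla f|^2}{2\omega^2}\Big)\,dx .$$

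**(b)** *For $d\ge3$ and fixed $t\ne0$, $\operatorname{Var}\mathcal L/\operatorname{Var}\mathcal L_t=O(\ell^{-1})$.*

**(c)** *For $d\ge3$ and all large $\ell$, $\operatorname{Var}\mathcal L\ge c\,\ell^{-(d-2)}$.*

Part (a) is [9, Theorem 3.4] with the constants multiplied out. Part (b) is [9, Corollary 3.9]. Part (c) is the sharpness conjectured in [9]. All three come from computing the *mean* volume of a translated field.

### The translation formula

For a square-integrable $F(a)$ and $h\in\mathbb R^N$, consider the classical Segal–Bargmann transform (see [5])

$$SF(h)=\mathbb EF(a+h)=\mathbb E\big[F(a)e^{h\cdot a-|h|^2/2}\big]=\sum_\alpha\mathbb E[F(a)H_\alpha(a)]\frac{h^\alpha}{\alpha!},$$

where $H_\alpha(a)=\prod_kH_{\alpha_k}(a_k)$. The last expression shows that $S$ is injective and that $S(F[q])$ is the part of $SF$ of degree $q$. The transform applies to $\mathcal L_t$, which is bounded by Crofton's formula: the level set meets almost every great circle in at most $2\ell$ points.

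We use the one-point Kac–Rice formula [3, Theorem 6.8]. Let $X$ be a $C^1$ Gaussian field with positive variance on a Euclidean open set, for which $t$ is almost surely a regular value. Then the mean volume of $\{X=t\}$ has density $p_{X(x)}(t)\,\mathbb E\big[|\nabla X(x)|\bigm|X(x)=t\big]$, where $p_{X(x)}$ is the density of $X(x)$. The formula transfers to the sphere by extending $X$ to a spherical shell, constant along rays.

Take $X=f+u$, where $u=N^{-1/2}\sum_kh_kY_k$. Regularity follows from the dimension count in Step 2. Since $f(x)$ and $\nabla f(x)$ are independent,

$$S\mathcal L_t(h)=\frac{|\mathbb S^d|\,\omega}{\sqrt{2\pi}}\int e^{-(t-u)^2/2}\,m(\nabla u/\omega)\,dx,\qquad m(v)=\mathbb E|\xi+v|, \tag{7}$$

with $\xi$ standard Gaussian in $\mathbb R^d$.

The function $m$ is radial and analytic, say $m(v)=\sum_pc_p|v|^{2p}$, with $c_0=\sqrt2\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$. The function $\sqrt\tau\,m(v/\sqrt\tau)=\mathbb E|\sqrt\tau\,\xi+v|$ solves the heat equation $\partial_\tau=\frac12\Delta$. Hence $\Delta m+v\cdot\nabla m=m$, which means $(2p+2)(2p+d)c_{p+1}=(1-2p)c_p$. Solving this recursion gives

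$$m(v)=\sqrt2\sum_{p\ge0}C(d,p)\frac{(-|v|^2/2)^p}{p!}=c_0\Big(1+\frac{|v|^2}{2d}-\frac{|v|^4}{8d(d+2)}+\cdots\Big). \tag{8}$$

In particular, (7) at $h=0$ gives $\mathbb E\mathcal L_t=|\mathbb S^{d-1}|\,\omega\,e^{-t^2/2}$.

### Proof of (a)

Let $\xi$ be standard Gaussian in $\mathbb R^n$. For small $z$, the Laguerre generating function and a Gaussian integral give

$$\sum_pz^p\,\mathbb EL_p^{(n/2-1)}\Big(\frac{|\xi+v|^2}2\Big)=(1-z)^{-n/2}\,\mathbb E\exp\Big(-\frac{z|\xi+v|^2}{2(1-z)}\Big)=e^{-z|v|^2/2}.$$

So the $p$-th expectation on the left equals $(-|v|^2/2)^p/p!$. Use this with $n=1$ and $n=d$, together with the independence of $f(x)$ and $\nabla f(x)$. The transform of the right side of (a) is then

$$\frac{|\mathbb S^d|\,\omega}{\sqrt\pi}\sum_{p=0}^qC(d,p)\int\frac{(-u^2/2)^{q-p}}{(q-p)!}\,\frac{\big(-|\nabla u|^2/(2\omega^2)\big)^p}{p!}\,dx .$$

By (7) and (8), this is the part of $S\mathcal L$ of degree $2q$. Injectivity of $S$ proves (a). $\qquad\blacksquare$

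### Proof of (b)

For $q\ge1$, the variable $M_q=\int H_q(f(y))\,dy$ is centered, with variance $q!\iint K^q$. We use the bound

$$\operatorname{Var}\mathcal L_t\ge\operatorname{Cov}(\mathcal L_t,M_q)^2/\operatorname{Var}M_q . \tag{9}$$

Fix $y$ and regard $g=K(\cdot,y)$ as a function of the distance $\theta$ from $y$. Put $b=g'(\theta)/\sqrt\lambda$. Choose $h_k=sN^{-1/2}Y_k(y)$, so that $u=sg$, $h\cdot a=sf(y)$ and $|h|=|s|$. By rotation invariance, $\mathbb E[\mathcal L_tH_q(f(y))]=\operatorname{Cov}(\mathcal L_t,M_q)$. Thus (7) and (8) become

$$1+\sum_{q\ge1}\frac{s^q}{q!}\frac{\operatorname{Cov}(\mathcal L_t,M_q)}{\mathbb E\mathcal L_t}=\int e^{stg-s^2g^2/2}\Big(1+\frac{s^2b^2}2-\frac{d\,s^4b^4}{8(d+2)}+O(s^6)\Big)dx. \tag{10}$$

Orthonormality and Green's formula give $\int g^2=\int b^2=1/N$. Comparing coefficients of $s^2$ gives $\operatorname{Cov}(\mathcal L_t,M_2)=t^2\,\mathbb E\mathcal L_t/N$. By (9),

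$$\operatorname{Var}\mathcal L_t\ge\frac{t^4(\mathbb E\mathcal L_t)^2}{2N}\ge c\,t^4e^{-t^2}\ell^{-(d-3)} .$$

With Theorem 1, this proves (b). $\qquad\blacksquare$

### Proof of (c)

We test against $M_4$, as Marinucci, Rossi and Wigman [10] do for $d=2$. Put

$$A=\int g^4,\qquad B=\int g^2b^2,\qquad D=\int b^4 .$$

Green's formula gives $\lambda A=-\int g^3\Delta g=3\lambda B$, so $B=A/3$. The coefficient of $s^4$ in (10) at $t=0$ then gives

$$\frac{\operatorname{Cov}(\mathcal L,M_4)}{\mathbb E\mathcal L}=3A-6B-\frac{3d}{d+2}D=A-\frac{3d}{d+2}D. \tag{11}$$

To compare $D$ with $A$, let $w=g^2+b^2$. The equation $g''+(d-1)\cot\theta\,g'+\lambda g=0$ gives $w'=-2(d-1)b^2\cot\theta$. Hence

$$(w^2\sin^d\theta\cos\theta)'=\Big[\big(d\,w^2-4(d-1)wb^2\big)\cos^2\theta-w^2\sin^2\theta\Big]\sin^{d-1}\theta .$$

The left side integrates to zero over $[0,\pi]$. Writing $\cos^2\theta=1-\sin^2\theta$ and using $b^2\le w$, we obtain

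$$\frac{d+4}3A-(3d-4)D=\int\big(d\,w^2-4(d-1)wb^2\big)\,dx=O\Big(\int w^2\sin^2\theta\,dx\Big). \tag{12}$$

By (F3) and the standard identity $G_{\ell,d}'=(\lambda/d)\,G_{\ell-1,d+2}$, we have $w\le C(1+\ell\sin\theta)^{-(d-1)}$. As $d\ge3$, this gives $w\sin^2\theta\le C\ell^{-2}$. Since $\int w=2/N$, the error term in (12) is $O(\ell^{-d-1})$.

On the other hand, $w(0)=1$ and $w$ is nonincreasing on $[0,\pi/2]$, so $|g'|\le\sqrt\lambda$ there. Thus $g\ge\frac12$ for $\theta\le1/(2\sqrt\lambda)$, and $A\ge c\,\ell^{-d}$. The error term in (12) is therefore $O(A/\ell)$. Substituting (12) into (11) gives

$$\frac{\operatorname{Cov}(\mathcal L,M_4)}{\mathbb E\mathcal L}=\Big(\frac{2(d^2-d-4)}{(d+2)(3d-4)}+O(\ell^{-1})\Big)A .$$

The leading constant is positive for $d\ge3$. Since $\operatorname{Var}M_4=24A$, inequality (9) gives $\operatorname{Var}\mathcal L\ge c\lambda A\ge c\,\ell^{-(d-2)}$ for all large $\ell$. $\qquad\blacksquare$

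Together, Theorems 1 and 2(c) show that $\operatorname{Var}\mathcal L\asymp\ell^{-(d-2)}$ as $\ell\to\infty$, for every $d\ge3$.
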